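\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkk}{\mathfrak{k}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
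\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\title{The critical stochastic heat equation with long-range noise\\ at arbitrary noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\RR^\fkm$-valued semilinear stochastic heat equation in dimension $d\ge3$, driven by logarithmically attenuated noise with spatial correlations of order $|x|^{-2}$. Dunlap, Hairer, and Li showed that its one-point law is asymptotically given by a forward-backward SDE when the nonlinearity has Lipschitz constant below $\sqrt{d-2}$, and suggested that no threshold should be needed. We prove the convergence, with a rate and with all moments, whenever the forward-backward SDE has a Lipschitz decoupling function. For $\fkm=1$ this covers every Lipschitz nonlinearity, so there is no phase transition. For every $\fkm\ge2$ we exhibit a phase transition at which the second moment diverges. The largest Lipschitz constant that guarantees convergence for all systems is exactly $\sqrt{2(d-2)}$.
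\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the stochastic heat equation driven by a noise that is white in time and has spatial covariance $|x|^{-2}$. This equation is scale invariant and has no function-valued solutions. If the noise is mollified and weakened by a logarithmic factor, however, the value of the solution at a point has a nontrivial limit, provided that the nonlinearity is small enough \cite{DHL25}. We determine when this smallness condition can be removed.

We use the setting of \cite{DHL25}. Fix integers $d\ge3$ and $\fkm,\fkn\ge1$, and a Lipschitz map $\sigma\colon\RR^\fkm\to\RR^\fkm\otimes\RR^\fkn$, where matrices carry the Frobenius norm. Let $G_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/(2t)}$ and $\clG_tv=G_t*v$. For $\rho\in(0,1)$, the equation is
\begin{equation}\label{eq:SPDE}
\dif u_t(x)=\frac12\Delta u_t(x)\,\dif t+\frac{\sigma(u_t(x))}{\sqrt{\log\rho^{-1}}}\,\dif W^\rho_t(x),\qquad t>0,\ x\in\RR^d,
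\end{equation}
where $W^\rho$ is an $\RR^\fkn$-valued Gaussian noise, with respect to a filtration $(\clF_t)$, such that
\[
\EE[\dif W^\rho_t(x)\,\dif W^\rho_{t'}(x')^\top]=\delta(t-t')R^\rho(x-x')\Id_\fkn,\qquad R^\rho=G_{2\rho}*|\cdot|^{-2}.
\]
The initial condition is an $\clF_0$-measurable random field, and so is independent of the noise. We write $\tn{v}_\ell=\sup_x(\EE|v(x)|^\ell)^{1/\ell}$ and $\langle a\rangle=(1+|a|^2)^{1/2}$. Since $R^\rho$ is bounded, Picard iteration (as in \cite{Dal99}) shows that if $\ell\ge2$ and $\tn{u_0}_\ell<\infty$, then \eqref{eq:SPDE} has a unique mild solution with $\tn{u_t}_\ell$ locally bounded in $t$. The bound obtained in this way depends on $\rho$.

The limit is described by the forward-backward SDE (FBSDE)
\begin{subequations}\label{eq:FBSDE}
\begin{align}
\dif\Gamma_{a,r}(q)&=J(r-q,\Gamma_{a,r}(q))\,\dif B(q),\qquad \Gamma_{a,r}(0)=a,\label{eq:SDE}\\
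J(r,a)&=\EE f(\Gamma_{a,r}(r)),\qquad\text{where }f\coloneqq\sigma/\sqrt{2(d-2)},\label{eq:J}
\end{align}
\end{subequations}
and $B$ is a standard Brownian motion in $\RR^\fkn$. A \emph{decoupling function on $[0,Q]$} is a continuous map $J\colon[0,Q]\times\RR^\fkm\to\RR^\fkm\otimes\RR^\fkn$ such that $\sup_{q\le Q}\Lip(J(q,\cdot))<\infty$ and \eqref{eq:FBSDE} holds for all $r\le Q$ and $a\in\RR^\fkm$. Following \cite{DG23}, we define the \emph{lifespan} $Q_*\in(0,\infty]$ as the supremum of those $Q$ for which a decoupling function exists. This function is unique, and it exists on $[0,Q]$ if and only if $Q<Q_*$; see Proposition~\ref{prop:local}. When $a$ is random, $B$ is taken independent of $a$.

Dunlap, Hairer, and Li \cite[Theorem~1.1]{DHL25} proved that if $\Lip(\sigma)<\sqrt{d-2}$ and $\tn{u_0}_\ell<\infty$ for some $\ell>2$, then the law of $u_t(x)$ converges in the Wasserstein-$2$ distance to that of $\Gamma_{\clG_tu_0(x),1}(1)$. They suggested in \cite[Remark~1.2]{DHL25} that there is no critical value of the Lipschitz constant. Their limit is defined exactly when $Q_*>1$, and our main theorem requires nothing more. Put $\fkk=\min(\fkm,\fkn)$, and let $\clW_\ell$ denote the Wasserstein-$\ell$ distance.

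\begin{thm}\label{thm:main}
Suppose that $Q_*>1$. This holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\fkm=1$, and $\sigma$ is any Lipschitz function;
\item $\Lip(\sigma)^2<2(d-2)(1+c_0/\fkk)$, where $c_0>0$ is an absolute constant.
\end{enumerate}
Then for all $\ell\in[2,\infty)$ and $T\ge1$ there is a constant $C=C(\sigma,d,\ell,T)$ such that, whenever $\tn{u_0}_\ell<\infty$ and $\rho<C^{-1}$, we have $\sup_{t\le T}\tn{u_t}_\ell\le C\langle\tn{u_0}_\ell\rangle$ and
\begin{equation}\label{eq:main}
\clW_\ell\bigl(u_t(x),\Gamma_{\clG_tu_0(x),1}(1)\bigr)\le\frac{C\langle\tn{u_0}_\ell\rangle}{\sqrt{\log\rho^{-1}}}\qquad\text{for all }t\in[T^{-1},T],\ x\in\RR^d.
\end{equation}
\end{thm}

\begin{rem}
Take $\fkm=\fkn=1$, $\sigma(u)=\beta u$, and $u_0\equiv1$. Then $J(q,\cdot)=f$, so for every $\beta$ the limit is $\exp(\sqrt v\,Z-v/2)$, with $Z$ standard normal and $v=\beta^2/(2(d-2))$. All moments converge. For large $\beta$, the previously known result was the boundedness of the second moment \cite[Theorem~1.5]{DHL25}; see also the discussion in \cite{BC26}.
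\end{rem}

The closest precedents come from dimension two with short-range noise. There the linear equation has log-normal limits below a critical coupling \cite{CSZ17}, and the nonlinear equation is described by a different FBSDE \cite{DG22}. Dunlap and Graham \cite{DG23} replaced the Lipschitz condition of \cite{DG22} by a condition on the lifespan of that FBSDE together with a bound on the growth rate of $\sigma$. They obtained the rate $(\log\log\rho^{-1}/\log\rho^{-1})^{1/2}$ in $\clW_2$. Theorem~\ref{thm:main} is a counterpart of their result that needs no growth condition. Long-range correlations of critical decay in dimension two are treated in \cite{CCD25,BC26,CD26}. For $d\ge3$, faster decay is treated in \cite{GHL25}, and the linear equation without attenuation in \cite{MT04}.

\subsection{The lifespan of the forward-backward SDE}

It is shown in \cite[Proposition~2.1]{DHL25} that $Q_*\ge2(d-2)/\Lip(\sigma)^2$. Cases (a) and (b) of Theorem~\ref{thm:main} come from the following improvement.

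\begin{prop}\label{prop:lifespan}
If $\fkm=1$, then $Q_*=\infty$, and $\Lip(J(q,\cdot))\le\Lip(f)$ for all $q$. In general, there is an absolute constant $c_0>0$ such that $Q_*\ge(1+c_0/\fkk)\Lip(f)^{-2}$.
\end{prop}

The hypothesis $Q_*>1$ can also be read off from the SPDE: it is equivalent to asymptotic stability in the initial data. Let $u^a$ denote the solution with constant initial condition $a$.

\begin{prop}\label{prop:stability}
Fix $T>0$. Then $Q_*>1$ if and only if there is a $\Lambda<\infty$ such that
\begin{equation}\label{eq:stability}
\limsup_{\rho\downarrow0}\,\sup_{t\le T}\,\tn{u^a_t-u^{a'}_t}_2\le\Lambda|a-a'|\qquad\text{for all }a,a'\in\RR^\fkm.
\end{equation}
\end{prop}

\subsection{A phase transition for systems}

Case (a) of Theorem~\ref{thm:main} confirms the prediction of \cite{DHL25} for scalar equations. For every other value of $\fkm$ the prediction fails. Let $e_1=(1,0,\dots,0)^\top$.

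\begin{thm}\label{thm:transition}
For all $\fkm\ge2$ and $\fkn\ge1$, there is a map $\sigma_0$ with $\Lip(\sigma_0)^2\le2(d-2)(1+4/\fkk)$ such that $\sigma=\beta\sigma_0$ has lifespan $\beta^{-2}$ for all $\beta>0$. Thus Theorem~\ref{thm:main} applies when $\beta<1$. When $\beta\ge1$, the solution with $u_0\equiv e_1$ satisfies
\[
\lim_{\rho\downarrow0}\EE|u_t(x)|^2=\infty\qquad\text{for every }t>0\text{ and }x\in\RR^d.
\]
\end{thm}

Together, the two theorems show that the condition $\Lip(\sigma)\le\lambda$ guarantees $\clW_2$-convergence for all $\fkm$ and $\fkn$ \emph{if and only if} $\lambda\le\sqrt{2(d-2)}$. For fixed $\fkm\ge2$ and $\fkn$, they place the threshold for $\Lip(\sigma)^2/(2(d-2))$ between $1+c_0/\fkk$ and $1+4/\fkk$. We do not determine its exact value. We also do not describe the limiting law of $u_t(x)$, if there is one, when $Q_*\le1$.

\subsection{Multipoint statistics and fluctuations}

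Our proof couples the SPDE to the FBSDE at all points simultaneously. It therefore also yields two extensions that were left open in \cite{DHL25}. Their two-dimensional analogues appear in \cite{CSZ17,DG22,DG23,Tao24,DG24}.

\begin{cor}\label{cor:further}
Suppose that $Q_*>1$ and $\tn{u_0}_\ell<\infty$ for some $\ell\ge2$, and fix $t>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $x_i^\rho\to x_i$ for $1\le i\le p$, and suppose that $\log(|x_i^\rho-x_j^\rho|^2+\rho)/\log\rho\to\theta_{ij}$. Then $(u_t(x_i^\rho))_i$ converges in $\clW_\ell$ to $(\Gamma^i(1))_i$. Here $\Gamma^i$ solves \eqref{eq:SDE} with $r=1$ and $a=\clG_tu_0(x_i)$, driven by Brownian motions with $\dif[B^i,B^j](q)=\mathbf 1_{\{q<\theta_{ij}\}}\Id_\fkn\,\dif q$.
\item For every Schwartz function $\phi$, the difference
\[
\sqrt{\log\rho^{-1}}\int\phi\,(u_t-\clG_tu_0)\,\dif x-\sqrt{2(d-2)}\int_0^t\!\!\int\clG_{t-s}\phi(y)\,J(1,\clG_su_0(y))\,\dif W^\rho_s(y)
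\]
has $L^\ell$ norm $O((\log\rho^{-1})^{-1/2})$.
\end{enumerate}
\end{cor}

Given $u_0$, the last stochastic integral is Gaussian, and its covariance converges as $\rho\downarrow0$. So (ii) says that the fluctuations converge to the solution of an Edwards--Wilkinson equation with noise covariance $|x|^{-2}$ and amplitude $\sqrt{2(d-2)}\,J(1,\clG_tu_0)$.

\subsection{Proof strategy and organization of the paper}

We take two ideas from earlier work. From \cite{DG23} we take the principle that the martingale $\tau\mapsto\clG_{t-\tau}u_\tau(x)$ feels $J$ as an effective nonlinearity. From \cite{GHL25,DHL25} we take the observation that long-range noise sees only a local mean of $\sigma(u)$, because of spatial decorrelation.

The proof in \cite{DHL25} first establishes moment, stability, and Malliavin derivative bounds for the SPDE, and each of these uses the smallness of $\sigma$. We prove no such bounds in advance. Instead, we solve \eqref{eq:SDE} with a Brownian motion built from $W^\rho$, and we compare the result with $u_t(x)$ in $L^\ell$. Decorrelation is then needed only for the SDE solutions, for which it is elementary. The comparison error at one scale is bounded by an integral of the errors at smaller scales, so Gr\"onwall's inequality applies however large the constants are. The moment bound comes out at the end.

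Section~\ref{sec:FBSDE} treats the FBSDE, including two explicit solutions that blow up. Section~\ref{sec:integral} contains the integral estimates, and Section~\ref{sec:decor} the decorrelation estimate. In Section~\ref{sec:coupling} we prove the coupling theorem and deduce Theorem~\ref{thm:main}, Proposition~\ref{prop:stability}, and Corollary~\ref{cor:further}. Section~\ref{sec:blowup} proves Theorem~\ref{thm:transition}.

\subsection{Notation}

We set
\[
\eps=(\log\rho^{-1})^{-1/2},\qquad\kappa=2(d-2),\qquad\sfq(s)=\eps^2\log(1+s/\rho),
\]
so that $\sigma=\sqrt\kappa f$, $\dif\sfq(s)=\eps^2(s+\rho)^{-1}\dif s$, and
\begin{equation}\label{eq:q1}
\sfq(s)-1=\eps^2\log(s+\rho).
\end{equation}
The Euclidean norm and inner product of vectors or arrays are written $|\cdot|$ and $h\cdot h'$, and $\|\cdot\|_\ell$ is the norm of $L^\ell(\Omega)$. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on $\rho$. We work with jointly measurable versions of all random fields. We abbreviate the Burkholder--Davis--Gundy inequality as BDG. It holds for continuous martingales with values in a Hilbert space, with a constant depending only on the exponent \cite{MR16}.

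\section{The forward-backward SDE}\label{sec:FBSDE}

In this section $f$ is an arbitrary Lipschitz map. By Brownian scaling, if $J$ is a decoupling function for $f$ and $\lambda>0$, then $\lambda J(\lambda^2q,b)$ is one for $\lambda f$. Hence
\begin{equation}\label{eq:scaling}
\text{the lifespan of $\lambda f$ is $\lambda^{-2}Q_*$.}
\end{equation}
The following continuation criterion is of a standard type (compare \cite{FI13,MWZZ15,DG23}). We include the short proof.

\begin{prop}\label{prop:local}
We have $Q_*>0$. A decoupling function on $[0,Q]$ exists if and only if $Q<Q_*$, and it is unique. If $Q_*<\infty$, then $\Lip(J(q,\cdot))\to\infty$ as $q\uparrow Q_*$.
\end{prop}

\begin{proof}
Let $L>0$ satisfy $L\ge\Lip(f)$, and put $\delta=1/(16L^2)$. Choose $\lambda>0$ with $|f(0)|\le L\lambda$ and put $w(b)=(\lambda^2+|b|^2)^{1/2}$, so that $|f|\le\sqrt2Lw$. Consider the set of continuous $g$ on $[0,\delta]\times\RR^\fkm$ with $\|g\|_w\coloneqq\sup|g|/w\le2L$ and $\Lip(g(q,\cdot))\le2L$ for all $q$. It is complete for $\|\cdot\|_w$. Let $\Theta^g_{a,r}$ solve \eqref{eq:SDE} with $g$ in place of $J$, and put $\clQ g(r,a)=\EE f(\Theta^g_{a,r}(r))$, which is continuous in $(r,a)$. It\^o's isometry and Gr\"onwall's inequality give, at all times,
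\begin{gather*}
\EE w(\Theta^g_{a,r})^2\le\e^{1/4}w(a)^2,\qquad\EE|\Theta^g_{a,r}-\Theta^g_{a',r}|^2\le\e^{1/4}|a-a'|^2,\\
\EE|\Theta^g_{a,r}-\Theta^{g'}_{a,r}|^2\le2\delta\e^{3/4}\|g-g'\|_w^2\,w(a)^2.
\end{gather*}
As $\sqrt2\e^{1/8}<2$ and $2L^2\delta\e^{3/4}<1$, the map $\clQ$ is a contraction of this set into itself. Its fixed point is a decoupling function on $[0,\delta]$.

If $J,J'$ are decoupling functions on $[0,Q]$, the same estimates show that the bounded function $D(r)=\sup_b|J(r,b)-J'(r,b)|^2/\langle b\rangle^2$ satisfies $D(r)\le C\int_0^rD$. So $J=J'$.

Finally, by the Markov property, a decoupling function on $[0,Q]$ can be concatenated with a decoupling function for the map $J(Q,\cdot)$. It therefore extends to $[0,Q+1/(16L^2)]$ for any positive $L\ge\Lip(J(Q,\cdot))$. The remaining claims follow.
\end{proof}

\begin{lem}\label{lem:SDE}
Let $Q<Q_*$, $K=\sup_{q\le Q}\Lip(J(q,\cdot))$, and $\ell\ge2$. The following hold for $r,r'\le Q$, $q\le r$, and random initial values $a,a'\in L^\ell$, with $C=C(f,Q,\ell)$.
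\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\|\Gamma_{a,r}(q)\|_\ell\le C\langle\|a\|_\ell\rangle$ and $\|\Gamma_{a,r}(q)-\Gamma_{a',r}(q)\|_\ell\le C\|a-a'\|_\ell$.
\item $\clW_\ell(\Gamma_{a,r}(r),\Gamma_{a,r'}(r'))\le C\langle\|a\|_\ell\rangle|r-r'|^{1/2}$. In particular, $|J(r,b)-J(r',b)|\le C\langle b\rangle|r-r'|^{1/2}$.
\item $Y(q)=J(r-q,\Gamma_{a,r}(q))$ is a martingale, and $\dif Y=Z\,\dif B$ for a predictable $Z$ with $|Z|\le K|Y|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from BDG and Gr\"onwall's inequality. For (ii), let $r'<r$ and $b=\Gamma_{a,r}(r-r')$. Then $\Gamma_{a,r}(r)$ equals $\Gamma_{b,r'}(r')$ for the shifted Brownian motion, and $\|b-a\|_\ell\le C\langle\|a\|_\ell\rangle(r-r')^{1/2}$. Now apply (i).

For (iii), write $\Gamma=\Gamma_{a,r}$, and let $\EE_q$ denote conditioning on $a$ and $B|_{[0,q]}$. The Markov property and \eqref{eq:J} give $Y(q)=\EE_qf(\Gamma(r))$, and $Z$ exists by martingale representation. Conditional expectation minimizes the mean square error, so for $q<q'$,
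\[
\EE_q\int_q^{q'}|Z|^2=\EE_q|Y(q')-Y(q)|^2\le\EE_q|Y(q')-J(r-q',\Gamma(q))|^2\le K^2\,\EE_q\int_q^{q'}|Y|^2.
\]
Thus $\int_0^\cdot(K^2|Y|^2-|Z|^2)$ is a continuous submartingale of finite variation, and so it is nondecreasing.
\end{proof}

\subsection{Lower bounds on the lifespan}

\begin{proof}[Proof of Proposition~\ref{prop:lifespan}]
Constant $f$ is trivial, so by \eqref{eq:scaling} we may assume that $\Lip(f)=1$. Fix $Q<Q_*$ and $a,a'\in\RR^\fkm$, and put
\[
\xi_q=\Gamma_{a,Q}(q)-\Gamma_{a',Q}(q),\qquad M_q=J(Q-q,\Gamma_{a,Q}(q))-J(Q-q,\Gamma_{a',Q}(q)).
\]
Then $M$ is a martingale, $\dif\xi=M\,\dif B$, and $|M_Q|\le|\xi_Q|$. By Proposition~\ref{prop:local}, our task is to bound $|M_0|/|\xi_0|$.

\step{1}{The scalar case.} If $\fkm=1$, then $\dif\xi=\xi h\,\dif B$, where $h=(M/\xi)\mathbf 1_{\xi\ne0}$ is bounded. So $\xi$ is $\xi_0$ times a positive martingale of mean one, and $|M_0|\le\EE|\xi_Q|=|\xi_0|$. This proves the first claim.

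\step{2}{An identity.} For general $\fkm$, define
\[
S=\EE|M_Q|^2\ge|M_0|^2,\qquad D=\EE\bigl[|\xi_Q|^2-|M_Q|^2\bigr]\ge0,\qquad I=\int_0^Q\EE|M_Q-M_q|^2\,\dif q.
\]
It\^o's isometry gives $\EE|\xi_Q|^2=|\xi_0|^2+QS-I$, that is,
\begin{equation}\label{eq:identity}
D+I=|\xi_0|^2+(Q-1)S.
\end{equation}
In particular $S\le2|\xi_0|^2$ if $Q\le1/2$. We claim that there is an absolute constant $c_0\in(0,1]$ such that
\begin{equation}\label{eq:gap}
D+I\ge c_0S/\fkk\qquad\text{if }Q\in[1/2,2].
\end{equation}
Then \eqref{eq:identity} gives $(1+c_0/\fkk-Q)S\le|\xi_0|^2$, so $\Lip(J(Q,\cdot))$ cannot blow up before $1+c_0/\fkk$.

\step{3}{Proof of \eqref{eq:gap}.} Put $\tau=Q/2\in[1/4,1]$, $\eta=\|M_Q-M_\tau\|_2$, $\mu=|M_\tau|$, and $Y=\xi_\tau+M_\tau(B(Q)-B(\tau))$. The integrand in $I$ is nonincreasing, so $\eta^2\le4I$. We also have $\|\xi_Q-Y\|_2\le\eta$ and $\EE(|\xi_Q|-|M_Q|)^2\le D$. Therefore
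\begin{equation}\label{eq:Yupper}
\bigl\||Y|-\mu\bigr\|_2\le D^{1/2}+2\eta.
\end{equation}
Conditionally on $B|_{[0,\tau]}$, the variable $X=|Y|^2-\mu^2$ is a Gaussian polynomial of degree at most two. Its variance is at least $2\tau^2|M_\tau^\top M_\tau|^2\ge\mu^4/(8\fkk)$, since $M_\tau$ has rank at most $\fkk$. Such polynomials satisfy $\|X\|_4\le3\|X\|_2$ \cite[Theorem~5.10]{Jan97}. By the Paley--Zygmund inequality, $|X|\ge\mu^2/(6\sqrt\fkk)$ with conditional probability at least $1/144$. If $\bigl||Y|-\mu\bigr|\le\mu$, then $|X|\le3\mu\bigl||Y|-\mu\bigr|$. So on this event we always have $\bigl||Y|-\mu\bigr|\ge\mu/(18\sqrt\fkk)$. It follows that
\[
\EE(|Y|-\mu)^2\ge c\,\EE\mu^2/\fkk=c(S-\eta^2)/\fkk.
\]
Together with \eqref{eq:Yupper} and $\eta^2\le4I$, this proves \eqref{eq:gap}.
\end{proof}

\subsection{Explicit solutions that blow up}

\begin{prop}\label{prop:examples}
\begin{enumerate}[label=\textup{(\roman*)}]
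\item If $\fkm=\fkn=k\ge2$ and $f(b)=|b|\,\Id_k$, then $Q_*=1/(k-1)$ and
\[
J(q,b)=(1-(k-1)q)^{-1/2}\,|b|\,\Id_k.
\]
\item If $\fkm=2$, $\fkn=1$, and $f(b)=(\sqrt2|b|-b_2,\ b_1)^\top$, then $Q_*=\log2$ and
\[
J(q,b)=\Bigl(\sqrt{(1+\alpha)(b_1^2+\alpha b_2^2)}-\alpha b_2,\ b_1\Bigr)^\top,\qquad\alpha=\alpha(q)=\frac{\e^q}{2-\e^q}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $J(0,\cdot)=f$. We first check that, for $b\ne0$,
\begin{equation}\label{eq:PDE}
\partial_qJ_{ij}=\tfrac12\tr[JJ^\top\nabla_b^2J_{ij}].
\end{equation}
For $J=\lambda(q)|b|\Id_k$ this reads $\lambda'=\frac{k-1}2\lambda^3$, which holds in (i). In (ii), the second component satisfies \eqref{eq:PDE} trivially. For the first, put $\gamma=1+\alpha$, $\nu=(\gamma(b_1^2+\alpha b_2^2))^{1/2}$, and $b^\perp=(-b_2,b_1)^\top$. Then
\[
\alpha'=\gamma'=\alpha\gamma,\qquad\partial_q\nu=\frac{\alpha(\nu^2+\gamma^2b_2^2)}{2\nu},\qquad\nabla_b^2\nu=\frac{\alpha\gamma^2}{\nu^3}\,b^\perp\otimes b^\perp,\qquad J\cdot b^\perp=\frac\nu\gamma(\nu-\gamma b_2).
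\]
Hence both sides of \eqref{eq:PDE} equal $\alpha(\nu-\gamma b_2)^2/(2\nu)$.

On compact time intervals before the claimed lifespan, $J$ is uniformly Lipschitz in $b$ and $J(q,0)=0$. If $a\ne0$, then $\log|\Gamma_{a,r}|$ has bounded It\^o coefficients, so $\Gamma_{a,r}$ never reaches $0$. By It\^o's formula and \eqref{eq:PDE}, $J(r-q,\Gamma_{a,r}(q))$ is a local martingale. It is dominated by $C\sup_q|\Gamma_{a,r}(q)|\in L^2$, so \eqref{eq:J} holds. The case $a=0$ is trivial. Finally, $J_{11}(q,e_1)$ diverges as $q$ approaches the claimed lifespan, so $J$ cannot be continued.
\end{proof}

\section{Integral estimates}\label{sec:integral}

For $r>0$ we have $R^r(z)=\EE|z+\sqrt{2r}Z|^{-2}$, with $Z$ a standard Gaussian vector in $\RR^d$. Consequently $G_{2s}*R^\rho=R^{\rho+s}$, $R^r(z)=r^{-1}R^1(r^{-1/2}z)$, and $R^r(0)=1/(\kappa r)$. Moreover,
\begin{equation}\label{eq:Rbounds}
\frac1{|z|^2+2dr}\le R^r(z)\le\min\Bigl\{\frac1{\kappa r},\frac C{|z|^2}\Bigr\}.
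\end{equation}
The lower bound is Jensen's inequality. The first upper bound holds because $R^r$ is positive definite, and the second follows by splitting according to whether $|z+\sqrt{2r}Z|\ge|z|/2$. The two upper bounds give $R^r(z)\le Cr^{-3/4}|z|^{-1/2}$, whence
\begin{equation}\label{eq:intR}
\int_0^rR^{\rho+s}(z)\,\dif s\le Cr^{1/4}|z|^{-1/2}.
\end{equation}

For $\psi\in L^1(\RR^d)$ and an array-valued $h\in L^2(|\psi|\,\dif y)$, define
\[
|h|_\psi^2=\iint\psi(y_1)\psi(y_2)R^\rho(y_1-y_2)\,h(y_1)\cdot h(y_2)\,\dif y_1\,\dif y_2.
\]
Since $R^\rho$ is bounded and positive definite, $|\cdot|_\psi$ is a continuous Hilbertian seminorm on $L^2(|\psi|\,\dif y)$. When $\psi=\sqrt{\kappa(s+\rho)}\,G_s(x-\cdot)$, we denote it by $|\cdot|_{s,x}$. Thus $|h|_{s,x}^2=\int h(y_1)\cdot h(y_2)\,\dif\mu_{s,x}$, where
\[
\dif\mu_{s,x}=\kappa(s+\rho)R^\rho(y_1-y_2)G_s(x-y_1)G_s(x-y_2)\,\dif y_1\,\dif y_2
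\]
is a probability measure. In particular $|h|_{s,x}=|h|$ for constant $h$. The reason for this normalization is that, for a predictable matrix field $\phi$,
\begin{equation}\label{eq:bracket}
\dif X_\tau=\eps\sqrt\kappa\int G_{t-\tau}(x-y)\phi_\tau(y)\,\dif W^\rho_\tau(y)\quad\Longrightarrow\quad\dif\tr[X]_\tau=|\phi_\tau|^2_{t-\tau,x}\,\sfq'(t-\tau)\,\dif\tau.
\end{equation}

\begin{lem}\label{lem:mu}
There are constants depending only on $d$ such that, for all $s>0$ and $x\in\RR^d$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $|h|_{s,x}^2\le2\,\clG_s(|h|^2)(x)$;
\item $\int|y_1-y_2|^{-1/2}\,\dif\mu_{s,x}\le Cs^{-1/4}$;
\item $|h|_{s,x}\ge c\,\clG_{s/2}h(x)$ if $h$ is scalar and nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
Both marginals of $\mu_{s,x}$ have density $\kappa(s+\rho)R^{\rho+s/2}(x-y)G_s(x-y)\le2G_s(x-y)$, so (i) follows from the Cauchy--Schwarz inequality. By \eqref{eq:Rbounds}, the integral in (ii) is at most
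\[
C\int(1+s|z|^{-2})|z|^{-1/2}G_{2s}(z)\,\dif z=Cs^{-1/4},
\]
where the constant is finite because $d>5/2$. For (iii), take $x=0$. The lower bound in \eqref{eq:Rbounds} gives
\[
(s+\rho)R^\rho(y_1-y_2)\ge\bigl(2d+|y_1-y_2|^2/s\bigr)^{-1}\ge(2d)^{-1}\e^{-(|y_1|^2+|y_2|^2)/(2s)},
\]
and $G_s(y)\e^{-|y|^2/(2s)}=2^{-d/2}G_{s/2}(y)$.
\end{proof}

By the stochastic Fubini theorem, the solution of \eqref{eq:SPDE} satisfies, for $s\ge0$,
\begin{equation}\label{eq:mild}
\clG_su_t(x)=\clG_{t+s}u_0(x)+\eps\sqrt\kappa\int_0^t\!\!\int G_{t+s-\tau}(x-y)f(u_\tau(y))\,\dif W^\rho_\tau(y).
\end{equation}
The next lemma says that these averages vary little over their own space-time scale.

\begin{lem}\label{lem:flat}
Let $\ell\ge2$, $0<s\le t$, and $N\ge1+\sup_{\tau\le t}\tn{u_\tau}_\ell$. Then, with $C=C(\sigma,d,\ell)$,
\[
\|\clG_su_{t-s}(y)-\clG_su_t(x)\|_\ell\le CN\bigl(\eps+\sqrt{s/t}\bigr)\bigl(1+|x-y|/\sqrt s\bigr).
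\]
\end{lem}

\begin{proof}
Put $g_r=G_r(y-\cdot)-G_{r+s}(x-\cdot)$. Since $\|\nabla G_r\|_{L^1}=Cr^{-1/2}$, and by \eqref{eq:Rbounds},
\[
\|g_r\|_{L^1}\le C(\sqrt s+|x-y|)r^{-1/2},\qquad\bigl\||g_r|*R^\rho\bigr\|_{L^\infty}\le Cr^{-1}.
\]
Expand both averages using \eqref{eq:mild}. The initial data contribute $\int g_tu_0$, whose norm is at most $N\|g_t\|_{L^1}$. By the BDG, Minkowski, and H\"older inequalities, the squared norm of the stochastic part is at most
\[
C\eps^2N^2\Bigl(\int_0^sR^{\rho+r+s}(0)\,\dif r+\int_s^\infty\|g_r\|_{L^1}\bigl\||g_r|*R^\rho\bigr\|_{L^\infty}\,\dif r\Bigr)\le C\eps^2N^2\bigl(1+|x-y|/\sqrt s\bigr).\qedhere
\]
\end{proof}

\section{Decorrelation estimate}\label{sec:decor}

Fix $Q<Q_*$ and $\ell\ge2$. In this section and in the proof of Theorem~\ref{thm:coupling}, constants depend only on $\sigma$, $d$, $Q$, and $\ell$. For $\tau\in[0,t]$, define
\[
B^{t,x}_\tau=\eps\sqrt\kappa\int_0^\tau\!\!\int G_{t-\tau'}(x-y)\,\dif W^\rho_{\tau'}(y).
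\]
These Gaussian martingales satisfy
\begin{equation}\label{eq:Bcov}
\dif[B^{t,y_1},B^{t,y_2}]_\tau=\eps^2\kappa R^{\rho+t-\tau}(y_1-y_2)\,\Id_\fkn\,\dif\tau.
\end{equation}
In particular, each $B^{t,x}$ is a standard Brownian motion run with the clock $\sfq(t)-\sfq(t-\tau)$. For $0<r\le t$ with $\sfq(r)\le Q$, let $V=V^{t,x,r}$ solve
\begin{equation}\label{eq:V}
\dif V_\tau=J(\sfq(t-\tau),V_\tau)\,\dif B^{t,x}_\tau\quad\text{for }\tau\in[t-r,t],\qquad V_{t-r}=\clG_ru_{t-r}(x).
\end{equation}
This is a deterministic time change of $\Gamma_{a,\sfq(r)}$ with $a=\clG_ru_{t-r}(x)$, driven by a Brownian motion independent of $\clF_{t-r}$. So Lemma~\ref{lem:SDE} applies to it, and
\begin{equation}\label{eq:H}
H^{t,r}(y)\coloneqq f(V^{t,y,r}_t)-J(\sfq(r),\clG_ru_{t-r}(y))
\end{equation}
has mean zero given $\clF_{t-r}$. The field $H^{t,r}$ is not small pointwise, but it is small as seen by the noise.

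\begin{prop}\label{prop:decor}
Let $N\ge\langle\tn{u_{t-r}}_\ell\rangle$. For every deterministic $\psi\in L^1(\RR^d)$,
\begin{equation}\label{eq:decor}
\bigl\||H^{t,r}|_\psi\bigr\|_\ell^2\le C\eps^2N^2r^{1/4}\iint|\psi(y_1)\psi(y_2)|\,\frac{R^\rho(y_1-y_2)}{|y_1-y_2|^{1/2}}\,\dif y_1\,\dif y_2.
\end{equation}
In particular, $\bigl\||H^{t,r}|_{r,x}\bigr\|_\ell\le C\eps N$ for all $x$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:SDE}(i) and (iii),
\[
H_\tau(y)\coloneqq J(\sfq(t-\tau),V^{t,y,r}_\tau)-J(\sfq(r),V^{t,y,r}_{t-r})=\int_{t-r}^\tau Z^y_{\tau'}\,\dif B^{t,y}_{\tau'},\qquad\|Z^y_\tau\|_\ell\le CN.
\]
We have $H_t=H^{t,r}$. The process $(H_\tau)$ is a continuous martingale in $L^2(|\psi|\,\dif y)$, and hence also in the Hilbert space associated with $|\cdot|_\psi$. By \eqref{eq:Bcov} and Fubini's theorem, its scalar quadratic variation in the latter space at time $t$ is
\[
\eps^2\kappa\iint\psi(y_1)\psi(y_2)R^\rho(y_1-y_2)\int_{t-r}^tZ^{y_1}_\tau\cdot Z^{y_2}_\tau\,R^{\rho+t-\tau}(y_1-y_2)\,\dif\tau\,\dif y_1\,\dif y_2.
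\]
Since $\|Z^{y_1}_\tau\cdot Z^{y_2}_\tau\|_{\ell/2}\le CN^2$, Minkowski's inequality and \eqref{eq:intR} bound the $L^{\ell/2}$ norm of this quantity by the right side of \eqref{eq:decor}. BDG then gives \eqref{eq:decor}. The last claim follows from Lemma~\ref{lem:mu}(ii).
\end{proof}

\section{Coupling with the forward-backward SDE}\label{sec:coupling}

\subsection{The coupling theorem}

The following theorem makes no assumption on the size of $\sigma$ or of $Q_*$.

\begin{thm}\label{thm:coupling}
Let $Q<Q_*$ and $\ell\ge2$. There is a constant $C=C(\sigma,d,Q,\ell)$ such that, if $\rho<C^{-1}$, $\tn{u_0}_\ell<\infty$, $0<r\le t$, and $\sfq(r)\le Q$, then
\[
\sup_x\|u_t(x)-V^{t,x,r}_t\|_\ell\le C\eps\langle\tn{u_{t-r}}_\ell\rangle\qquad\text{and}\qquad\tn{u_t}_\ell\le C\langle\tn{u_{t-r}}_\ell\rangle.
\]
\end{thm}

\begin{proof}
After a time shift, it suffices to treat $r=t=T$, where $\sfq(T)\le Q$. Put $N=1+\sup_{t\le T}\tn{u_t}_\ell$. This is finite, although we do not yet control its dependence on $\rho$. For $r\in(0,T]$, define
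\[
\clE(r)=\sup\bigl\{\|u_t(x)-V^{t,x,r'}_t\|_\ell\ :\ 0<r'\le r,\ r'\le t\le T,\ x\in\RR^d\bigr\}.
\]
The function $\clE$ is nondecreasing, and $\clE\le CN$ by Lemma~\ref{lem:SDE}(i).

\step{1}{The effective nonlinearity.} We claim that, for $s,\tau\in(0,T]$ and $x\in\RR^d$,
\begin{equation}\label{eq:effective}
\Bigl\|\bigl|f(u_\tau)-J(\sfq(s),\clG_su_\tau(x))\bigr|_{s,x}\Bigr\|_\ell\le C\clE(s)+CN\bigl(\eps+\min\{1,s/\tau\}^{1/2}\bigr).
\end{equation}
By Lemma~\ref{lem:mu}(i) and Minkowski's inequality, every random field $h$ satisfies
\begin{equation}\label{eq:pointwise}
\bigl\||h|_{s,x}\bigr\|_\ell^2\le2\int G_s(x-y)\|h(y)\|_\ell^2\,\dif y.
\end{equation}
The left side of \eqref{eq:effective} is therefore at most $CN$, which settles the case $s>\tau$. For $s\le\tau$, we write
\begin{align*}
f(u_\tau(y))-J(\sfq(s),\clG_su_\tau(x))&=\bigl[f(u_\tau(y))-f(V^{\tau,y,s}_\tau)\bigr]+H^{\tau,s}(y)\\
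&\quad+\bigl[J(\sfq(s),\clG_su_{\tau-s}(y))-J(\sfq(s),\clG_su_\tau(x))\bigr].
\end{align*}
The first term contributes at most $C\clE(s)$, by \eqref{eq:pointwise}. The second contributes at most $C\eps N$, by Proposition~\ref{prop:decor}. The third contributes at most $CN(\eps+\sqrt{s/\tau})$, by \eqref{eq:pointwise}, the Lipschitz bound on $J$, and Lemma~\ref{lem:flat}. This proves \eqref{eq:effective}.

\step{2}{Comparison at one point.} Fix $0<r\le t\le T$ and $x\in\RR^d$. Put $U_\tau=\clG_{t-\tau}u_\tau(x)$ and $V=V^{t,x,r}$. Then $U_{t-r}=V_{t-r}$, and \eqref{eq:mild} and \eqref{eq:V} give
\[
\dif(U_\tau-V_\tau)=\eps\sqrt\kappa\int G_{t-\tau}(x-y)\bigl[f(u_\tau(y))-J(\sfq(t-\tau),V_\tau)\bigr]\,\dif W^\rho_\tau(y).
\]
With $s=t-\tau$, we have
\[
|f(u_\tau)-J(\sfq(s),V_\tau)|_{s,x}\le|f(u_\tau)-J(\sfq(s),\clG_su_\tau(x))|_{s,x}+C|U_\tau-V_\tau|.
\]
Let $\Phi(s)=\|U_{t-s}-V_{t-s}\|_\ell^2$. Using BDG, \eqref{eq:bracket}, \eqref{eq:effective}, and $\min\{1,s/(t-s)\}\le2s/t$, we obtain
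\[
\Phi(s_0)\le C\int_{s_0}^r\bigl[\Phi(s)+\clE(s)^2+N^2(\eps^2+s/t)\bigr]\,\dif\sfq(s)\qquad\text{for }s_0\in[0,r].
\]
The measure $\dif\sfq$ has mass at most $Q$ on $[0,r]$, and $\int_0^r(s/t)\,\dif\sfq(s)\le\eps^2$. So Gr\"onwall's inequality yields
\begin{equation}\label{eq:onepoint}
\|u_t(x)-V^{t,x,r}_t\|_\ell^2=\Phi(0)\le C\eps^2N^2+C\int_0^r\clE(s)^2\,\dif\sfq(s).
\end{equation}

\step{3}{Closing the estimate.} The right side of \eqref{eq:onepoint} is nondecreasing in $r$ and does not depend on $(t,x)$, so it also bounds $\clE(r)^2$. A second application of Gr\"onwall's inequality gives $\clE(T)\le C\eps N$. For $t\le T$, Lemma~\ref{lem:SDE}(i) then gives
\[
\|u_t(x)\|_\ell\le\|V^{t,x,t}_t\|_\ell+\clE(T)\le C\langle\tn{u_0}_\ell\rangle+C\eps N.
\]
For small $\rho$ we have $C\eps\le1/2$. Since $N$ is finite, we conclude that $N\le C\langle\tn{u_0}_\ell\rangle$. Both assertions follow.
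\end{proof}

\subsection{Convergence and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (a) and (b) imply $Q_*>1$ by Proposition~\ref{prop:lifespan}. Fix $Q\in(1,Q_*)$. By \eqref{eq:q1}, we have $\sfq(T)\le Q$ for small $\rho$, and $|\sfq(t)-1|\le C\eps^2$ for $t\in[T^{-1},T]$. Theorem~\ref{thm:coupling} with $r=t$ gives the moment bound. It also bounds $\|u_t(x)-V^{t,x,t}_t\|_\ell$ by $C\eps\langle\tn{u_0}_\ell\rangle$. The variable $V^{t,x,t}_t$ has the law of $\Gamma_{\clG_tu_0(x),\sfq(t)}(\sfq(t))$, so \eqref{eq:main} follows from Lemma~\ref{lem:SDE}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
If $Q_*>1$, then \eqref{eq:stability} follows from Theorem~\ref{thm:coupling} and Lemma~\ref{lem:SDE}(i), because the processes \eqref{eq:V} for $a$ and $a'$ are driven by the same $B^{t,x}$. Now suppose that $Q_*\le1$ and that \eqref{eq:stability} holds. For $q\in(0,Q_*)$, put $t_\rho=\rho^{1-q}-\rho$, so that $\sfq(t_\rho)=q$ and $t_\rho\to0$. Theorem~\ref{thm:coupling} gives $J(q,a)=\lim_{\rho\downarrow0}\EE f(u^a_{t_\rho}(0))$. Hence $\Lip(J(q,\cdot))\le\Lambda\Lip(f)$ for all $q<Q_*$, which contradicts Proposition~\ref{prop:local}.
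\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
(i) By Theorem~\ref{thm:coupling}, we may replace $u_t(x_i^\rho)$ by $V^{t,x_i^\rho,t}_t$. In the time variable $q=1-\sfq(t-\tau)$, we have $t-\tau+\rho=\rho^q$, and the equations \eqref{eq:V} have coefficient $J(1-q,\cdot)$ on $[1-\sfq(t),1]$. By \eqref{eq:Bcov}, they are driven by Brownian motions with instantaneous correlation matrix
\[
\Sigma^\rho_{ij}(q)=\kappa R^1\bigl(\rho^{-q/2}(x_i^\rho-x_j^\rho)\bigr).
\]
For almost every $q\in(0,1)$, this tends to $\mathbf 1_{\{q<\theta_{ij}\}}$. Realize the driving motions as $\sum_j\int((\Sigma^\rho)^{1/2})_{ij}\,\dif\tilde B^j$, with fixed independent Brownian motions $\tilde B^j$. The matrices $(\Sigma^\rho)^{1/2}$ converge boundedly almost everywhere, the initial time tends to $0$, and the initial values converge in $L^\ell$. BDG and Gr\"onwall's inequality give convergence of the solutions in $L^\ell$.

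(ii) Let $\psi_s=\clG_{t-s}\phi$. By the mild formulation and BDG, the squared norm in question is at most $C\int_0^t\||h_s|_{\psi_s}\|_\ell^2\,\dif s$, where
\[
h_s=f(u_s)-J(1,\clG_su_0)=\bigl[f(u_s)-f(V^{s,\cdot,s}_s)\bigr]+H^{s,s}+\bigl[J(\sfq(s),\clG_su_0)-J(1,\clG_su_0)\bigr].
\]
The functions $\psi_s$ are bounded in $L^1\cap L^\infty$. Hence $\iint|\psi_s(y_1)\psi_s(y_2)||y_1-y_2|^{-\alpha}\le C$ for $\alpha\in\{2,5/2\}$. By Theorem~\ref{thm:coupling}, Lemma~\ref{lem:SDE}(ii), and \eqref{eq:q1}, the first and third terms have pointwise $L^\ell$ norm at most $C\eps(1+|\log(s+\rho)|)^{1/2}$. Treating the second with \eqref{eq:decor}, we get $\||h_s|_{\psi_s}\|_\ell^2\le C\eps^2(1+|\log(s+\rho)|)$. It remains to integrate in $s$.
\end{proof}

\section{Divergence of the second moment for systems}\label{sec:blowup}

When $Q_*\le1$, Theorem~\ref{thm:coupling} applies only on time intervals of vanishing length. To reach a fixed time $t$, we show that a bound on the second moment at time $t$ forces a bound at a suitable slightly earlier time, from which we can restart.

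\begin{prop}\label{prop:blowup}
Suppose that $Q_*\le1$, that $f_{11}(b)\ge c|b|$ for all $b$ and some $c>0$, that $J_{11}(q,\cdot)$ is convex for all $q<Q_*$, and that $J_{11}(q,a)\to\infty$ as $q\uparrow Q_*$. Then the solution with $u_0\equiv a$ satisfies $\EE|u_t(x)|^2\to\infty$ as $\rho\downarrow0$, for all $t>0$ and $x\in\RR^d$.
\end{prop}

\begin{proof}
The solution is stationary in space, so $n(\tau)\coloneqq\|u_\tau(0)\|_2=\tn{u_\tau}_2$. Suppose that $n(t)\le A<\infty$ along a sequence $\rho\downarrow0$, and restrict attention to this sequence. Fix $0<Q'<Q<Q_*$. Constants may depend on $A$, $a$, $Q'$, and $Q$. Let $I_\rho=\{r:Q'\le\sfq(r)\le Q\}$. Since $Q<1$, we have $I_\rho\subset(0,t)$ for small $\rho$.

\step{1}{A bound on earlier averages.} Put $m(s)=\|\clG_{s/2}|u_{t-s}|(0)\|_2$ for $s\le t$, and $m(s)=0$ for $s>t$. The square $|f(u)|^2_{s,0}$ is a sum of nonnegative terms, one for each matrix entry. So \eqref{eq:bracket}, Lemma~\ref{lem:mu}(iii), and the lower bound on $f_{11}$ give
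\begin{equation}\label{eq:mbound}
A^2\ge\int_0^t\EE|f_{11}(u_{t-s})|^2_{s,0}\,\dif\sfq(s)\ge c\int_0^\infty m(s)^2\,\dif\sfq(s).
\end{equation}

\step{2}{A good restarting time.} Let $r\in I_\rho$. For small $\rho$, Theorem~\ref{thm:coupling} and Lemma~\ref{lem:SDE}(i) give $n(\tau)\le C$ for $\tau\le r$, and
\[
n(\tau)\le C+C\|\clG_ru_{\tau-r}(0)\|_2+\tfrac12n(\tau-r)\qquad\text{for }\tau\ge r.
\]
For $j\ge2$ we have $G_r\le(j/2)^{d/2}G_{jr/2}$. Hence $\|\clG_ru_{t-jr}(0)\|_2\le j^{d/2}m(jr)$ whenever $jr\le t$. Iterating from $\tau=t-r$ until $\tau<r$, and then using the Cauchy--Schwarz inequality, we obtain
\[
n(t-r)^2\le C+C\sum_{j\ge2}2^{-j}j^d\,m(jr)^2.
\]
For each $j$, a change of variables and \eqref{eq:mbound} give
\[
\int_0^\infty m(jr)^2\,\dif\sfq(r)=\int_0^\infty m(s)^2\frac{\eps^2\,\dif s}{s+j\rho}\le C.
\]
Therefore $\int_{I_\rho}n(t-r)^2\,\dif\sfq(r)\le C$. The set $I_\rho$ has $\dif\sfq$-measure $Q-Q'$, so there is an $r=r_\rho\in I_\rho$ with $n(t-r)\le C$.

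\step{3}{The contradiction.} For this $r$, Theorem~\ref{thm:coupling} gives $\|u_t(0)-V^{t,0,r}_t\|_2\le C\eps$. Recall that \eqref{eq:H} has mean zero, and note that $\EE\,\clG_ru_{t-r}(0)=a$. By Jensen's inequality,
\[
|f(0)|+\Lip(f)A\ge\EE f_{11}(u_t(0))\ge\EE J_{11}(\sfq(r),\clG_ru_{t-r}(0))-C\eps\ge J_{11}(\sfq(r),a)-C\eps.
\]
Letting $\rho\downarrow0$, we find that $\inf_{q\in[Q',Q]}J_{11}(q,a)\le|f(0)|+\Lip(f)A$. This is false when $Q'$ is close enough to $Q_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Let $f_0$ be the map of Proposition~\ref{prop:examples}(i) with $k=\fkk$ if $\fkk\ge2$, and the map of Proposition~\ref{prop:examples}(ii) if $\fkk=1$. Let $Q_0$ be its lifespan, and put $\sigma_0=\sqrt{\kappa Q_0}\,f_0$. By \eqref{eq:scaling}, $\sigma=\beta\sigma_0$ has lifespan $\beta^{-2}$. The ratio $\Lip(\sigma_0)^2/\kappa$ equals $\fkk/(\fkk-1)$ in the first case, and is at most $(1+\sqrt2)^2\log2<5$ in the second. In both cases it is at most $1+4/\fkk$.

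The $(1,1)$ entry of $f_0(b)$ is at least $(\sqrt2-1)|b|$. The explicit formulas show that $J_{11}(q,\cdot)$ is convex and that $J_{11}(q,e_1)$ diverges at the end of the lifespan. So Proposition~\ref{prop:blowup} applies with $a=e_1$ whenever $\beta\ge1$.

It remains to match the prescribed dimensions $\fkm$ and $\fkn$. We let $\sigma_0$ ignore the extra coordinates and pad it with zero rows and columns. Padding $J$ in the same way shows that the lifespan is unchanged. The Lipschitz constant is also unchanged, and the extra coordinates of $u$ remain zero.
\end{proof}

\begin{rem}
For $\fkk\ge2$, the transition is also visible in the limiting laws. If $\beta<1$, It\^o's formula shows that $\log|\Gamma_{e_1,1}(1)|$ is Gaussian with variance $v=-\log(1-\beta^2)/(\fkk-1)$ and mean $(\fkk-2)v/2$. So these laws are not tight as $\beta\uparrow1$.
\end{rem}

\end{document}
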